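# Goggin's Filter by Integration by Parts: A Short Proof with Sharper Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Gurvich bounded the suboptimality of Goggin's filter, a Kalman filter run on score-transformed observations, in a linear model with non-Gaussian noises. Their proof applies a posterior Cramér–Rao bound to batches of observations and uses a rate in the central limit theorem for Fisher information. We give a self-contained proof that needs neither tool. Two integrations by parts show that the linearized error of the filter is almost orthogonal to every function of the data, and Pythagoras' theorem then bounds the excess mean squared error. Under the same assumptions, this improves their bound from $O(1/s_N)$ to $O(1/s_N^2)$, where $s_N$ is the scale of the observation noise. The new order is sharp in general. For the centered filter the same argument gives $O(1/N)$.

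## I. Introduction

We consider the estimation of $X_t$ from $Y_1,\dots,Y_t$ in the model

$$
X_t=\gamma X_{t-1}+\sigma w_t,\qquad Y_t=X_t+s\,v_t,\qquad t\ge1, \tag{1}
$$

where $\gamma=1-1/N$, $\sigma=1/\sqrt N$ and $s=s_N>0$. The sequences $(w_t)$ and $(v_t)$ are independent of each other. Each is i.i.d. with mean zero and variance one.

Write $h$ for the density of $v$, and put $\phi=-h'/h$. Goggin [1] proposed feeding $s\phi(Y_t/s)$ to a Kalman filter, and proved asymptotic optimality for $s=\sqrt N$. The main theorem of Banerjee and Gurvich [2, Theorem 1] covers the whole range $1\ll s\lesssim\sqrt N$. It states that, in steady state, the Goggin filter (GF) has bias $O(1/s)$, that its mean squared error (MSE) is within $O(1/s)$ of the optimum, and that the optimum is $\Theta(s/\sqrt N)$. Under an additional assumption, [2, Theorem 2] gives bias $O(1/\sqrt N)$ and excess MSE $O(\sqrt s/N^{3/4})$ for a centered variant.

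In this paper we

1. prove both theorems by one short argument, under the assumptions of [2], and
2. obtain from that argument the smaller excess errors $O(1/s^2)$ and $O(1/N)$.

### A. Technical Contributions

**The lower bound:** The difficulty lies in the signal noise. The GF uses only the variance of $w$, while the Cramér–Rao bound involves its Fisher information and is therefore loose. In [2] the two are reconciled by summing the signal noise over batches until it is nearly Gaussian.

We instead integrate by parts with the *Stein kernel* $\tau$ of $w$, defined by $\mathbb E[wf(w)]=\mathbb E[\tau(w)f'(w)]$. Its mean is the variance of $w$, so the Fisher information of $w$ never appears.

A single observation $Y=\sigma w+sv$ shows the mechanism. For a test function $g$, integrating by parts in $w$ and then in $v$ gives

$$
\mathbb E[w\,g(Y)]=\sigma\,\mathbb E[\tau(w)g'(Y)]=\frac\sigma s\,\mathbb E[\tau(w)\phi(v)g(Y)].
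$$

Thus $w-(\sigma/s)\phi(v)$ is orthogonal to all functions of $Y$, up to the defect $(\sigma/s)(\tau(w)-1)\phi(v)$. In model (1) there is one such identity for each $w_k$. Summed with the Kalman weights, the main terms form the linearized error of the GF. The defects are mutually orthogonal, and their weighted sum has variance $O(1/N)$.

**The upper bound:** We bound the $L^2$ distance between the true error and the linearized one. One calculation serves both filters, and there are no covariances between remainder terms and errors to estimate.

## II. Literature review

Filters built from the score of the observation noise go back at least to Masreliez [3]. Following Goggin [1], the centered filter was studied for diffusion signals by Liptser and Muzhikanov [4] and by Chigansky, Liptser and Bobrovsky [5].

The closest work is [2], which contains the only earlier proof of its theorems that we know. That proof combines the recursive Cramér–Rao bound of [6], a matrix Fisher information inequality, and a Fisher information central limit theorem of the kind proved in [7]. It then compares the fixed points of several Riccati recursions. We use no result of [2], but we keep three of its ideas: the Taylor expansion of the score, the auxiliary linear filter used there to bound the bias, and the use of dissipativity to control fourth moments.

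Our tools are also known. The kernel $\tau$ is due to Stein [8]. Our construction of it adapts the Hilbert space argument of Courtade, Fathi and Pananjady [9] to the restricted Poincaré constant. Pairing the Stein kernel of one summand with the score of another, as in the example above, is the device of Nourdin, Peccati and Swan [10, Lemma III.1]. Bounding the Bayes risk through a variable orthogonal to the data follows Weinstein and Weiss [11], and (10) below is in the spirit of the weighted Cramér–Rao bounds of [12]. Lemma 4 is a weak form of an inequality of Rio [13]. Our contribution is to apply the pairing of [10] along the trajectory with the Kalman weights, and so compare the filter directly with the conditional mean.

**Notation and organization.** We write $\|\cdot\|$ and $\|\cdot\|_4$ for the $L^2$ and $L^4$ norms. The symbol $o_t(1)$ denotes a quantity that tends to zero, in $L^2$ if random, as $t\to\infty$ with $N\ge2$ fixed. The symbols $O,\Theta,\ll,\lesssim$ refer to $N\to\infty$. Their constants, and the generic constant $C$, depend only on the noise distributions and on $\sup_N s_N/\sqrt N$.

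Sections III and IV state the assumptions and results. Sections V–VII prove them, using four elementary lemmas whose proofs are in the appendix.

## III. The basic assumptions

The initial state $X_0\in L^4$ is independent of the noises. This includes $X_0=0$ and the stationary start. The benchmark is

$$
\mathrm{MSE}^\star=\inf_\pi\liminf_{t\to\infty}\|\pi(Y_1,\dots,Y_t)-X_t\|^2 .
$$

As in [2], the steady-state performance of an estimator $\hat x_t$ is measured by

$$
\mathrm{Bias}=\limsup_{t\to\infty}|\mathbb E[\hat x_t-X_t]|,\qquad \mathrm{MSE}=\limsup_{t\to\infty}\|\hat x_t-X_t\|^2 .
$$

Even the lower limit of $\|\hat x_t-X_t\|^2$ is at least $\mathrm{MSE}^\star$, so only an upper bound on $\mathrm{MSE}-\mathrm{MSE}^\star$ needs proof.

The following conditions are in force throughout. They are those of [2], less some smoothness that we do not need.

**Assumption 1 (signal noise).** The variable $w$ has a density and a finite restricted Poincaré constant $R^\star$. That is, $\|g(w)\|^2\le R^\star\|g'(w)\|^2$ for all absolutely continuous $g$ with $g(w)\in L^2$ and $\mathbb E g(w)=\mathbb E g'(w)=0$.

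**Assumption 2 (observation noise).** We have $\mathbb E v^4<\infty$, $h>0$, $h\in C^3$ and $\|\phi''\|_\infty<\infty$. Moreover, $\mathbb E\phi(v)=0$ and $\mathbb E\phi(v)^2=\mathbb E\phi'(v)=:I$.

Since $\phi'$ grows at most linearly, $\phi'(v)\in L^2$ and $0<I<\infty$. Assumption 1 enters only through the next lemma.

**Lemma 1 (Stein kernel).** *There is a function $\tau$ with $\mathbb E\tau(w)=1$ and $\operatorname{Var}\tau(w)\le R^\star$ such that*

$$
\mathbb E[wf(w)]=\mathbb E[\tau(w)f'(w)]\quad\text{for every Lipschitz } f. \tag{2}
$$

*In addition, $\mathbb E w^4<\infty$.*

## IV. Convergence rates in the balanced regime

Fix constants $\hat x_0$ and $P_0\ge0$. The gains of [2] can be written as

$$
K_t=\frac{P_t}{s^2},\qquad \frac1{P_t}=\frac I{s^2}+\frac1{\gamma^2P_{t-1}+\sigma^2}. \tag{3}
$$

**Definition 1 (Goggin filter).**

$$
\hat x_t=\gamma\hat x_{t-1}+K_t\big(s\phi(Y_t/s)-I\gamma\hat x_{t-1}\big).
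$$

**Theorem 1.** *Let $1\ll s\lesssim\sqrt N$. Then $\mathrm{MSE}^\star=\Theta(s/\sqrt N)$, and the Goggin filter satisfies*

$$
\mathrm{Bias}=O\Big(\frac1s\Big),\qquad \mathrm{MSE}-\mathrm{MSE}^\star=O\Big(\frac1{s^2}\Big),\qquad \frac{\mathrm{MSE}}{\mathrm{MSE}^\star}=1+O\Big(\frac{\sqrt N}{s^3}\Big).
$$

Since $s\to\infty$, this implies every assertion of [2, Theorem 1]. In Goggin's setting $s=\sqrt N$, the excess MSE is $O(1/N)$.

**Definition 2 (centered Goggin filter).**

$$
\hat x_t=\gamma\hat x_{t-1}+K_t\,s\,\phi\big((Y_t-\gamma\hat x_{t-1})/s\big).
$$

For this filter only, we add the corresponding assumption of [2].

**Assumption 3 (dissipativity and linear growth).** Let $H(y)=\mathbb E\phi(v+y)$. There are $\zeta,B>0$ such that $yH(y)\ge\zeta y^2$ and $|\phi(y)|\le B(1+|y|)$ for all $y$.

**Theorem 2.** *Let $1\ll s\lesssim\sqrt N$ and let Assumption 3 hold. The centered Goggin filter satisfies*

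$$
\mathrm{Bias}=O\Big(\frac1{\sqrt N}\Big),\qquad \mathrm{MSE}-\mathrm{MSE}^\star=O\Big(\frac1N\Big),\qquad \frac{\mathrm{MSE}}{\mathrm{MSE}^\star}=1+O\Big(\frac1{s\sqrt N}\Big).
$$

This implies [2, Theorem 2].

*Plan of the proofs.* Section V introduces a linear process $e_t$ and shows that any estimator whose error is close to $e_t$ is nearly optimal. Sections VI and VII verify this closeness for the two filters.

## V. The lower bound by integration by parts

We first record the steady state of (3).

**Lemma 2 (gain).** *We have $0<K_tI<1$ for $t\ge1$, and $P_t\to P>0$. Put*

$$
K=P/s^2,\qquad \alpha=1-KI,\qquad \rho=\alpha\gamma .
$$

*Then $0<\alpha<1$ and*

$$
P=\frac{\alpha\sigma^2}{1-\rho\gamma},\qquad P\le1,\qquad IK^2s^2=\frac{IP^2}{s^2}\le\frac1N. \tag{4}
$$

*If $1\ll s\lesssim\sqrt N$, then $P=\Theta(s/\sqrt N)$.*

Define the *linearized error* by $e_0=0$ and

$$
e_t=\rho e_{t-1}+\alpha\sigma w_t-Ks\,\phi(v_t). \tag{5}
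$$

It has mean zero.

**Lemma 3 (second moments).** *As $t\to\infty$,*

$$
\|e_t\|^2\to P,\qquad \mathbb E[X_te_t]\to P. \tag{6}
$$

*Also,*

$$
\mathrm{MSE}^\star\le(1+I)P. \tag{7}
$$

Let $\mathcal G_t$ be generated by $X_0,Y_1,\dots,Y_t$, and set $m_t=\|X_t-\mathbb E[X_t\mid\mathcal G_t]\|^2$. Subtracting $\gamma^lX_0$ from each $X_l$ and $Y_l$ shows that $m_t$ does not depend on the law of $X_0$. For $n\ge t$, the noises after time $n-t$ are independent of the past. An observer who is given $X_{n-t}$ as well as $Y_1,\dots,Y_n$ therefore estimates $X_n$ with optimal MSE exactly $m_t$. Extra information cannot increase the optimal MSE, so

$$
m_t\le\mathrm{MSE}^\star\quad\text{for every }t. \tag{8}
$$

**Theorem 3.** *For all $N\ge2$ and $s>0$,*

$$
\limsup_{t\to\infty}\big\|\mathbb E[e_t\mid\mathcal G_t]\big\|^2\le\frac{R^\star}N, \tag{9}
$$

$$
\mathrm{MSE}^\star\ge P-\frac{R^\star}N. \tag{10}
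$$

*Proof.* Fix $t$. For $1\le k\le t$ put

$$
a_k=\alpha\sigma\rho^{t-k},\qquad S_k=\frac\sigma s\sum_{l=k}^t\gamma^{l-k}\phi(v_l),
$$

and define

$$
T_t=\sum_{k=1}^ta_k\big(w_k-\tau(w_k)S_k\big),\qquad D_t=\sum_{k=1}^ta_k\big(\tau(w_k)-1\big)S_k .
$$

Both are in $L^2$, because the two noise sequences are independent.

**Step I: $\mathbb E[T_t\mid\mathcal G_t]=0$.** Let $G=g(X_0,Y_1,\dots,Y_t)$, with $g$ smooth and compactly supported. Write $G_l$ for its partial derivative with respect to $Y_l$. The derivative of $Y_l$ in $w_k$ is $\sigma\gamma^{l-k}$ for $l\ge k$ and zero otherwise. Applying (2) in $w_k$, with the other variables fixed, gives

$$
\mathbb E[w_kG]=\sigma\sum_{l=k}^t\gamma^{l-k}\,\mathbb E[\tau(w_k)G_l].
$$

Since $\phi h=-h'$, ordinary integration by parts in $v_l$ gives

$$
s\,\mathbb E[\tau(w_k)G_l]=\mathbb E[\tau(w_k)\phi(v_l)G].
$$

Hence $\mathbb E[(w_k-\tau(w_k)S_k)G]=0$ for every $k$ and every such $g$, which proves the claim.

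**Step II: $T_t=e_t-D_t+o_t(1)$.** Exchange the order of summation and use (4):

$$
\sum_{k=1}^ta_kS_k=\frac{\alpha\sigma^2}s\sum_{l=1}^t\rho^{t-l}\phi(v_l)\sum_{k=1}^l(\rho\gamma)^{l-k}
=Ks\sum_{l=1}^t\big(\rho^{t-l}-\rho^t\gamma^l\big)\phi(v_l).
$$

By (5), $e_t=\sum_ka_kw_k-Ks\sum_l\rho^{t-l}\phi(v_l)$. Therefore

$$
T_t+D_t=\sum_{k=1}^ta_k(w_k-S_k)=e_t+Ks\,\rho^t\sum_{l=1}^t\gamma^l\phi(v_l)=e_t+o_t(1).
$$

**Step III: $\|D_t\|^2\le R^\star/N$.** The variables $\tau(w_k)-1$ are centered, independent, and independent of $(v_l)$. The summands of $D_t$ are thus orthogonal, and

$$
\begin{aligned}
\|D_t\|^2\le R^\star\sum_{k=1}^ta_k^2\|S_k\|^2
&=\frac{R^\star I\alpha^2\sigma^4}{s^2}\sum_{1\le k\le l\le t}\rho^{2(t-l)}(\rho\gamma)^{2(l-k)}\\
&\le\frac{R^\star I\alpha^2\sigma^4}{s^2(1-\rho\gamma)^2}=\frac{R^\star IP^2}{s^2}\le\frac{R^\star}N .
\end{aligned}
$$

The second line uses that $\rho^2$ and $(\rho\gamma)^2$ are at most $\rho\gamma$, and then (4).

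Steps I and II give $\mathbb E[e_t\mid\mathcal G_t]=\mathbb E[D_t\mid\mathcal G_t]+o_t(1)$, so Step III proves (9).

For (10), note that $D_t$ has conditional mean zero given $X_0$ and $(w_k)$, and also given $(v_l)$. It is therefore orthogonal to both $X_t$ and $e_t$. Expanding $\|X_t-\mathbb E[X_t\mid\mathcal G_t]-T_t\|^2\ge0$ and using Steps I and II yields

$$
m_t\ge2\mathbb E[X_tT_t]-\|T_t\|^2=2\mathbb E[X_te_t]-\|e_t\|^2-\|D_t\|^2+o_t(1).
$$

Now (6), (8) and Step III give (10). ∎

**Corollary 1.** *For any estimator, let $\Delta=\limsup_t\|X_t-\hat x_t-e_t\|$. Then*

$$
\mathrm{Bias}\le\Delta,\qquad \mathrm{MSE}-\mathrm{MSE}^\star\le\Big(\Delta+\sqrt{R^\star/N}\Big)^2 .
$$

*Proof.* The first bound holds because $\mathbb Ee_t=0$. Since $\hat x_t$ is $\mathcal G_t$-measurable, Pythagoras' theorem gives

$$
\|X_t-\hat x_t\|^2=m_t+\big\|\mathbb E[X_t-\hat x_t\mid\mathcal G_t]\big\|^2\le m_t+\Big(\|X_t-\hat x_t-e_t\|+\big\|\mathbb E[e_t\mid\mathcal G_t]\big\|\Big)^2 .
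$$

Apply (8) and (9). ∎

## VI. The upper bound for the Goggin filter

Both filters evaluate $\phi$ at $v_t+U_t/s$, where

$$
U_t=X_t\quad\text{(GF)},\qquad U_t=X_t-\gamma\hat x_{t-1}\quad\text{(centered GF)}.
$$

In both cases $U_t$ is a function of $X_0$, $w_1,\dots,w_t$ and $v_1,\dots,v_{t-1}$.

**Theorem 4.** *For either filter, suppose that $(U_t)$ is bounded in $L^4$, and let $u=\limsup_t\|U_t\|_4$. Then*

$$
\Delta\le\frac Cs\big(\sqrt P\,u+u^2\big).
$$

*Proof.* By Taylor's theorem,

$$
s\phi(v_t+U_t/s)=s\phi(v_t)+IU_t+\xi_t+r_t,
$$

where

$$
\xi_t=(\phi'(v_t)-I)U_t,\qquad |r_t|\le\frac{\|\phi''\|_\infty}{2s}U_t^2 .
$$

Substituting in either definition, the error $\varepsilon_t=X_t-\hat x_t$ satisfies

$$
\varepsilon_t=(1-K_tI)(\gamma\varepsilon_{t-1}+\sigma w_t)-K_t\big(s\phi(v_t)+\xi_t+r_t\big).
$$

The coefficient of $\varepsilon_{t-1}$ lies in $(0,\gamma)$ and the other terms are bounded in $L^2$, so $(\varepsilon_t)$ is bounded in $L^2$. Replacing $K_t$ by its limit $K$ therefore changes the right side by $o_t(1)$. Subtracting (5) and iterating,

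$$
\varepsilon_t-e_t=-K\sum_{k=1}^t\rho^{t-k}\xi_k-K\sum_{k=1}^t\rho^{t-k}r_k+o_t(1). \tag{11}
$$

Since $\mathbb E\phi'(v)=I$, the $\xi_k$ are martingale differences, and $\|\xi_k\|\le\|\phi'(v)\|\,\|U_k\|_4$. Use orthogonality in the first sum and the triangle inequality in the second:

$$
\Delta\le\frac{K\|\phi'(v)\|\,u}{\sqrt{1-\rho^2}}+\frac K{1-\rho}\cdot\frac{\|\phi''\|_\infty u^2}{2s}.
$$

The claim follows from $1-\rho^2\ge1-\rho\ge KI$ and $\sqrt K=\sqrt P/s$. ∎

To bound $u$ we use one inequality.

**Lemma 4 (fourth moments).** *If $F,Z\in L^4$ and $\mathbb E[Z\mid F]=0$, then $\|F+Z\|_4^2\le\|F\|_4^2+4\|Z\|_4^2$.*

**Proof of Theorem 1.** By (7) and (10),

$$
P-R^\star/N\le\mathrm{MSE}^\star\le(1+I)P.
$$

Since $P=\Theta(s/\sqrt N)\gg1/N$, we have $\mathrm{MSE}^\star=\Theta(s/\sqrt N)$.

Lemma 4 gives $\|X_t\|_4^2\le\gamma^2\|X_{t-1}\|_4^2+4\|w\|_4^2/N$. As $1-\gamma^2\ge1/N$, this yields $u\le2\|w\|_4$. Since $P\le1$, Theorem 4 gives $\Delta=O(1/s)$. Finally $1/\sqrt N=O(1/s)$, so Corollary 1 gives the bounds on the bias and the excess MSE. Dividing by $\mathrm{MSE}^\star$ gives the ratio. ∎

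**Remark 1 (sharpness).** Suppose that $\kappa=\mathbb E\phi''(v)\ne0$. An example is the standardized version of a density proportional to $e^{-V}$ with $V''=2+\tanh$. The function $\omega(y)=\mathbb E\phi''(v+y)$ is bounded and continuous, and for the GF

$$
s\,\mathbb Er_t=\int_0^1(1-\theta)\,\mathbb E\big[X_t^2\,\omega(\theta X_t/s)\big]\,d\theta .
$$

Splitting at $|X_t|=\sqrt s$ shows that replacing $\omega$ by $\kappa$ changes this by at most

$$
\mathbb EX_t^2\sup_{|y|\le s^{-1/2}}|\omega(y)-\kappa|+\frac{2\|\phi''\|_\infty}s\,\mathbb EX_t^4 .
$$

Since $\mathbb EX_t^2\to1/(2-1/N)$, we get $\limsup_t|s\,\mathbb Er_t-\kappa/4|\to0$ as $N\to\infty$. Also $K/(1-\rho)=K/(KI+\alpha/N)=\Theta(1)$. Taking expectations in (11), the bias has exact order $1/s$ for all large $t$.

Subtracting the bias from $\hat x_t$ gives another estimator, whose MSE is lower by the squared bias. Hence $\mathrm{MSE}-\mathrm{MSE}^\star=\Theta(1/s^2)$. For such noise, within the range of Theorem 1, $\mathrm{MSE}/\mathrm{MSE}^\star\to1$ if and only if $s\gg N^{1/6}$.

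## VII. The upper bound for the centered Goggin filter

Centering helps because it makes $u$ smaller.

**Proof of Theorem 2.** We first note that, for some constant $L$,

$$
\zeta\le H(y)/y\le L\qquad(y\ne0). \tag{12}
$$

The lower bound is Assumption 3. The upper bound follows from $|H(y)-Iy|\le\|\phi''\|_\infty y^2/2$ when $|y|\le1$, and from $|H(y)|\le B(2+|y|)$ when $|y|\ge1$.

By Definition 2,

$$
U_{t+1}=\gamma\big(U_t-K_ts\,\phi(v_t+U_t/s)\big)+\sigma w_{t+1}.
$$

Linear growth of $\phi$ shows that each $U_t$ is in $L^4$. Write $U_{t+1}=F_t+Z_t$, where

$$
F_t=\mathbb E[U_{t+1}\mid U_t]=\gamma\big(U_t-K_tsH(U_t/s)\big).
$$

Since $K\le1/s^2\to0$, we may take $N$, and then $t$, so large that $K_tL<1$. Then (12) gives $|F_t|\le(1-\zeta K_t)|U_t|$. Linear growth gives

$$
\|Z_t\|_4\le\sigma\|w\|_4+2K_ts\,\|\phi(v_t+U_t/s)\|_4\le C\big(\sigma+K_ts+K_t\|U_t\|_4\big).
$$

By Lemma 4,

$$
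\|U_{t+1}\|_4^2\le\big[(1-\zeta K_t)^2+CK_t^2\big]\|U_t\|_4^2+C(\sigma^2+K_t^2s^2).
$$

For large $N$, the bracket converges as $t\to\infty$ to a number at most $1-\zeta K$. By (4), the limit of the last term is $O(1/N)$. Hence $(U_t)$ is bounded in $L^4$, and

$$
u^2=O\Big(\frac1{KN}\Big)=O\Big(\frac s{\sqrt N}\Big).
$$

Theorem 4 now gives $\Delta=O(1/\sqrt N)$. Corollary 1 and $\mathrm{MSE}^\star=\Theta(s/\sqrt N)$ complete the proof. ∎

## VIII. Concluding Remarks

In the lower bound, the non-Gaussianity of the signal noise is confined to the single orthogonal sum $D_t$. This is why no batching or central limit theorem is required.

The Poincaré condition was used only to obtain Lemma 1. The theorems therefore hold, with $\operatorname{Var}\tau(w)$ in place of $R^\star$, whenever $w$ has a density, a finite fourth moment and a square-integrable Stein kernel. One example is the standardized Student distribution with $\nu>4$ degrees of freedom, for which $\tau(x)=(x^2+\nu-2)/(\nu-1)$. It is not covered by [2], whose assumptions force all moments of $w$ to be finite.

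Theorem 3 holds for every $s>0$. The linearization is useful only for large $s$, however, so we obtain no optimality result for $1/\sqrt N\lesssim s\lesssim1$, the window left open in [2].

## Appendix: Proofs of Lemmas 1–4

**Proof of Lemma 1.** For Lipschitz $f$, put $g(x)=f(x)-\mathbb Ef(w)-x\,\mathbb Ef'(w)$. Then $\mathbb Eg(w)=\mathbb Eg'(w)=0$. By Cauchy–Schwarz and Assumption 1,

$$
\big|\mathbb E[wf(w)]-\mathbb Ef'(w)\big|=\big|\mathbb E[wg(w)]\big|\le\|g(w)\|\le\sqrt{R^\star}\,\|f'(w)-\mathbb Ef'(w)\| .
$$

So the map $f'(w)-\mathbb Ef'(w)\mapsto\mathbb E[wf(w)]-\mathbb Ef'(w)$ is a well-defined linear functional of norm at most $\sqrt{R^\star}$. Its domain is a subspace of the centered square-integrable functions of $w$. The Riesz theorem represents it by a centered $\eta(w)$ with $\|\eta(w)\|^2\le R^\star$. Then $\tau=1+\eta$ satisfies (2).

For the fourth moment take $f(x)=\min(x^2,n)$. Here $\mathbb Ef(w)\le1$ and $\|f'(w)\|\le2$, so $\|f(w)\|\le\|g(w)\|+3\le2\sqrt{R^\star}+3$. Let $n\to\infty$. ∎

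**Proof of Lemma 2.** By (3), $0<P_t<s^2/I$ for $t\ge1$. The map $P_{t-1}\mapsto P_t$ has derivative in $(0,\gamma^2]$ on $[0,\infty)$, so $P_t$ converges to its unique fixed point $P>0$. The fixed-point equation reads $P=\alpha(\gamma^2P+\sigma^2)$. This gives $0<\alpha<1$ and the first identity in (4). It can also be written as

$$
\frac{IP^2}{s^2}+\alpha(1-\gamma^2)P=\frac\alpha N .
$$

Each term on the left is at most $\alpha/N$, and $1/N\le1-\gamma^2\le2/N$. The inequalities in (4) follow, and with them $P=O(s/\sqrt N)$. One of the two terms is at least $\alpha/(2N)$, so

$$
P\ge\min\Big\{s\sqrt{\alpha/(2IN)},\ \tfrac14\Big\}.
$$

If $1\ll s\lesssim\sqrt N$, then $\alpha\ge1-I/s^2\to1$, and this minimum has order $s/\sqrt N$. ∎

**Proof of Lemma 3.** By independence,

$$
\|e_t\|^2=\rho^2\|e_{t-1}\|^2+\alpha^2\sigma^2+IK^2s^2,\qquad \mathbb E[X_te_t]=\rho\gamma\,\mathbb E[X_{t-1}e_{t-1}]+\alpha\sigma^2 .
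$$

The second sequence tends to $P$ by (4). So does the first, because

$$
\alpha^2\sigma^2+IK^2s^2=(\alpha-\rho^2)P+(1-\alpha)P=(1-\rho^2)P.
$$

For (7), consider the linear estimator $\bar x_t=\rho\bar x_{t-1}+KIY_t$ with $\bar x_0=0$. Its error obeys the recursion (5) with $Iv_t$ in place of $\phi(v_t)$. Its MSE therefore tends to $(\alpha^2\sigma^2+I^2K^2s^2)/(1-\rho^2)\le(1+I)P$. ∎

**Proof of Lemma 4.** Put $a=\|F\|_4$ and $b=\|Z\|_4$. Since $\mathbb E[F^3Z]=0$, Hölder's inequality gives

$$
\mathbb E(F+Z)^4\le a^4+6a^2b^2+4ab^3+b^4\le a^4+8a^2b^2+3b^4\le(a^2+4b^2)^2 .
$$

Take square roots. ∎
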